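# Primes from morphisms: a short proof of Balmer's surjectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer proved that a tensor-triangulated functor out of a rigid category is surjective on spectra if and only if it detects tensor-nilpotence of those morphisms that are tensor-nilpotent on their cone. We give a short proof from the definitions and Zorn's lemma. Both implications come from one observation: if $M$ is a maximal multiplicative system of nonzero *morphisms*, then the objects whose identity is not in $M$ form a prime.

## 1. Introduction

All tensor-triangulated categories (tt-categories) are essentially small. We write $C(f)$ for the cone of a morphism $f$, and $f\otimes z$ for $f\otimes \mathrm{id}_z$. We call $f$ *nilpotent* if $f^{\otimes n}=0$ for some $n\ge 1$.

**Theorem.** *Let $F\colon\mathcal K\to\mathcal L$ be a tensor-triangulated functor, with $\mathcal K$ rigid. The following are equivalent.*

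- **(a)** *The map $\operatorname{Spc}(\mathcal L)\to\operatorname{Spc}(\mathcal K)$, $\mathcal Q\mapsto F^{-1}(\mathcal Q)$, is surjective.*
- **(b)** *If $F(f)=0$ and $f^{\otimes m}\otimes C(f)=0$ for some $m\ge1$, then $f$ is nilpotent.*
- **(c)** *If $F(f)=0$ and $f\otimes C(f)=0$, then $f$ is nilpotent.*

The equivalence (a)⇔(b) is the main theorem of Balmer [3, Theorem 1.4], with the same hypotheses. In particular, $\mathcal L$ need not be rigid. It implies that a functor detecting nilpotence of all morphisms is surjective on spectra [3, Theorem 1.3].

### Previous proofs

Balmer's proof uses the following results.

1. A thick tensor ideal that avoids a multiplicative class of objects lies in a prime that avoids that class [1, Lemma 2.2].
2. In a rigid category, $\operatorname{supp}(y)\subseteq\operatorname{supp}(x)$ implies $y\in\langle x\rangle$. This is part of the classification of ideals in [1, §4].
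3. The objects on which a given morphism is nilpotent form a thick tensor ideal [2, Proposition 2.12].
4. Let $\xi_x$ be the fibre of the coevaluation $\mathbf 1\to x^\vee\otimes x$. The ideal of objects on which $\xi_x$ is nilpotent equals both $\langle x\rangle$ and $\langle C(\xi_x^{\otimes n})\rangle$. The proof passes to a Verdier quotient [3, Proposition 2.10 and Corollary 2.11].
5. Transporting duals along $F$ and applying (4) in $\mathcal L$ describes the ideal generated by $F(\mathcal P)$. This gives a criterion for lifting a prime $\mathcal P$ [3, Lemma 2.14].

Balmer and Gallauer [5, Theorem 3.2] extend the theorem to families of functors. Their proof uses (2), (3), (4) and the transport of duals. To recover surjectivity, they use that the image of a spectral map is closed in the patch topology. These two are the simplest proofs of the full theorem that I know.

Barthel, Castellana, Heard and Sanders [6] prove a related surjectivity theorem for rigidly-compactly generated categories, using the homological residue fields of [4]. Miller [9] adapts Balmer's results to non-symmetric categories.

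### What is new

The contribution is the proof, which invokes none of (1)–(5). We apply Zorn's lemma to multiplicative systems of morphisms instead of ideals of objects. The resulting Lemma 2, used in $\mathcal K$, gives (a)⇒(b). Used in $\mathcal L$, it gives (c)⇒(a).

A single system of morphisms records both which objects must lie in the prime and which must stay out. So we never generate or compute an ideal. Supports, the classification theorem, Verdier quotients, the topology of the spectrum and duality in $\mathcal L$ are not needed. The formally weaker condition (c) and a description of the image for arbitrary $F$ (Section 5) come at no extra cost.

Three ideas are borrowed.

- The morphism $\xi_x$ is taken from [3]. We need only the identity $\xi_x\otimes x=0$.
- Lemma 1 is the standard "ghost lemma" computation behind (3); see also [8, Lemma 2.5].
- Lemma 2 is modelled on the classical fact that, in a commutative ring, the complement of a maximal multiplicative set avoiding $0$ is a prime ideal.

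Everything needed for the Theorem is proved below.

## 2. Conventions

A *prime* of a tt-category is a class $\mathcal P$ of objects such that:

- $0\in\mathcal P$ and $\mathbf 1\notin\mathcal P$;
- $y\otimes z\in\mathcal P$ if and only if $y\in\mathcal P$ or $z\in\mathcal P$;
- $\mathcal P$ is closed under retracts;
- if $a\to b\to c\to\Sigma a$ is exact and $a,c\in\mathcal P$, then $b\in\mathcal P$.

This is the usual definition. Closure under shifts follows from $\Sigma^{\pm1}z\cong(\Sigma^{\pm1}\mathbf 1)\otimes z$, and closure under cones then follows by rotating triangles.

We identify two morphisms if they differ by isomorphisms of source and target. The morphisms of a tt-category then form a set, which is a commutative monoid under $\otimes$ with unit $\mathrm{id}_{\mathbf 1}$. A tensor functor induces a homomorphism of these monoids.

A **multiplicative system** is a submonoid that contains no zero morphism. A morphism $f$ **kills** an object $z$ if $f\otimes z=0$. In that case $f$ also kills $y\otimes z$ for every $y$.

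## 3. Primes from morphisms

In this section we work in an arbitrary tt-category, not necessarily rigid.

**Lemma 1.**

- (i) *If $f$ kills $z$ and $h$ factors through $z$, then $f\otimes h=0$.*
- (ii) *Let $a\to b\to c\to\Sigma a$ be exact. If $f$ kills $a$ and $g$ kills $c$, then $f\otimes g$ kills $b$.*

*Proof.* (i) The morphism $f\otimes h$ factors through the morphism $f\otimes z=0$.

(ii) Write $g\colon x\to y$. The composite $x\otimes b\xrightarrow{g\otimes b}y\otimes b\to y\otimes c$ factors through $g\otimes c=0$. By exactness, $g\otimes b$ factors through $y\otimes a$. Since $f$ kills $y\otimes a$, part (i) gives $f\otimes g\otimes b=0$. ∎

**Lemma 2.** *For every multiplicative system $M$, there is a prime that contains every object killed by a member of $M$ and contains no target of a member of $M$.*

*Proof.* Enlarging $M$ only strengthens the conclusion, so by Zorn's lemma we may assume that $M$ is maximal. Then a morphism $h$ lies outside $M$ exactly when the submonoid generated by $M$ and $h$ contains a zero morphism. That is,

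$$h\notin M\iff f\otimes h^{\otimes n}=0\ \text{ for some } f\in M \text{ and } n\ge1. \tag{$*$}$$

In particular, $g\otimes h\in M$ if and only if both $g$ and $h$ lie in $M$. Put

$$\mathcal Q=\{\,z\mid \mathrm{id}_z\notin M\,\}.$$

Then $\mathbf 1\notin\mathcal Q$, and $y\otimes z\in\mathcal Q$ if and only if $y\in\mathcal Q$ or $z\in\mathcal Q$. By $(*)$, the class $\mathcal Q$ contains every object killed by a member of $M$, including $0$.

*Targets and retracts.* Suppose that $h$ factors through some $z\in\mathcal Q$. By $(*)$, some $f\in M$ kills some power $z^{\otimes n}$. Lemma 1(i) gives $f\otimes h^{\otimes n}=0$, so $h\notin M$. Hence no member of $M$ has its target in $\mathcal Q$. Taking $h$ to be an identity shows that $\mathcal Q$ is closed under retracts.

*Extensions.* Let $a\to b\to c\to\Sigma a$ be exact with $a,c\in\mathcal Q$. Members of $M$ kill a power of $a$ and a power of $c$, but none kills $\mathbf 1$. So we can choose

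$$z=a^{\otimes i}\otimes c^{\otimes j}\qquad(i,j\ge0)$$

killed by no member of $M$, with $i+j$ as large as possible. Then $a\otimes z$ and $c\otimes z$ are killed by members of $M$. By Lemma 1(ii), some $f\in M$ kills $b\otimes z$. Thus $f\otimes\mathrm{id}_b$ kills $z$, so it is not in $M$. Therefore $\mathrm{id}_b\notin M$, that is, $b\in\mathcal Q$. ∎

## 4. Proof of the Theorem

Call $f\colon x\to y$ a **witness** for a prime $\mathcal P$ if $C(f)\in\mathcal P$ and $y\notin\mathcal P$. *A witness is never zero*, because the target of a zero morphism is a retract of its cone.

**(a)⇒(b).** Suppose that $f^{\otimes m}$ kills $C(f)$ and that $f$ is not nilpotent. We show that $F(f)\ne0$.

The powers $f^{\otimes n}$, $n\ge0$, form a multiplicative system. By Lemma 2, $f$ is a witness for some prime $\mathcal P$ of $\mathcal K$. By (a), $\mathcal P=F^{-1}(\mathcal Q)$ for a prime $\mathcal Q$ of $\mathcal L$. Since $F$ is exact, $F(f)$ is a witness for $\mathcal Q$. Hence $F(f)\neq0$.

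**(b)⇒(c).** Take $m=1$.

**(c)⇒(a).** Let $\mathcal P$ be a prime of $\mathcal K$. Let $W$ be the set of witnesses for $\mathcal P$ that kill their own cone.

*Step 1: every $x\notin\mathcal P$ is the target of a member of $W$, and every $x\in\mathcal P$ is killed by a member of $W$.*

If $x\notin\mathcal P$, then $\mathrm{id}_x\in W$. If $x\in\mathcal P$, complete the coevaluation $\eta$ to an exact triangle

$$w\xrightarrow{\ \xi\ }\mathbf 1\xrightarrow{\ \eta\ }x^\vee\otimes x\longrightarrow\Sigma w .$$

By the unit–counit relation, $x\otimes\eta$ is a split monomorphism. Since $\eta\circ\xi=0$, it follows that $\xi$ kills $x$. So $\xi$ also kills its cone $x^\vee\otimes x$. This cone lies in $\mathcal P$, while the target $\mathbf 1$ does not. Thus $\xi\in W$.

*Step 2: $W$ is a multiplicative system.*

It contains $\mathrm{id}_{\mathbf 1}$ and no zero morphism. Let $f\colon x\to y$ and $g\colon x'\to y'$ lie in $W$. The octahedral axiom for $f\otimes g=(y\otimes g)\circ(f\otimes x')$ gives an exact triangle

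$$C(f)\otimes x'\longrightarrow C(f\otimes g)\longrightarrow y\otimes C(g)\longrightarrow\Sigma\big(C(f)\otimes x'\big).$$

So $C(f\otimes g)$ lies in $\mathcal P$, and $f\otimes g$ kills it by Lemma 1(ii). Also $y\otimes y'\notin\mathcal P$, as $\mathcal P$ is prime. Thus $f\otimes g\in W$.

*Step 3: lifting $\mathcal P$.*

By Step 2, no member of $W$ is nilpotent. So by (c), the submonoid $F(W)$ contains no zero morphism. Let $\mathcal Q$ be a prime of $\mathcal L$ given by Lemma 2 for $F(W)$. By Step 1:

- if $x\notin\mathcal P$, then $F(x)$ is the target of a member of $F(W)$, so $F(x)\notin\mathcal Q$;
- if $x\in\mathcal P$, then $F(x)$ is killed by a member of $F(W)$, so $F(x)\in\mathcal Q$.

Hence $F^{-1}(\mathcal Q)=\mathcal P$. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

### The image of an arbitrary functor

**Corollary.** *Let $F\colon\mathcal K\to\mathcal L$ be a tensor-triangulated functor, with $\mathcal K$ rigid. A prime $\mathcal P$ lies in the image of $\operatorname{Spc}(F)$ if and only if $F(f)\ne0$ for every witness $f$ for $\mathcal P$.*

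*Proof.* If $\mathcal P=F^{-1}(\mathcal Q)$, then $F$ sends witnesses for $\mathcal P$ to witnesses for $\mathcal Q$, and these are nonzero. Conversely, Steps 1–3 used (c) only to ensure that $F(W)$ contains no zero morphism. ∎

This also recovers [3, Theorem 1.7]: if $F$ has a right adjoint $U$, then the image of $\operatorname{Spc}(F)$ is $\{\mathcal P\mid U(\mathbf 1)\notin\mathcal P\}$. Indeed, the projection formula [7, Proposition 3.2] gives $UF(f)\cong f\otimes U(\mathbf 1)$, and $F$ is a retract of $FUF$. So $F(f)=0$ if and only if $f$ kills $U(\mathbf 1)$. If $U(\mathbf 1)\in\mathcal P$, then some witness for $\mathcal P$ kills it, by Step 1. If $U(\mathbf 1)\notin\mathcal P$, then no witness $f$ kills it, because $f\otimes U(\mathbf 1)$ is again a witness.

### A shortcut if (1) is granted

The earlier proofs take the prime existence lemma (1) as given. A reader who does the same can replace the proof of Lemma 2 by the following. By Lemma 1, the objects killed by members of $M$ form a thick tensor ideal. The targets of members of $M$ form a multiplicative class, which this ideal avoids by Lemma 1(i). Now apply (1).

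### The role of rigidity

Rigidity was used only in Step 1, so (a)⇒(b) holds without it. The converse does not. Let $\mathcal K\subset\mathcal L$ be the bounded derived categories of finite-dimensional $\mathbb N$-graded and $\mathbb Z$-graded vector spaces over a field. The inclusion is faithful, so it satisfies (b). The objects of $\mathcal K$ whose weight-zero part vanishes form a prime. This prime contains the line of weight one, which is invertible in $\mathcal L$. It is therefore not the preimage of a prime of $\mathcal L$.
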